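\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}

\begin{document}

\title{SUPERLUMINAL DISPERSION AND THE BLACK HOLE SINGULARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the speed of a field grows without bound with its wavevector, the modes leaving a black hole can be traced back to the singularity, and their state has been thought to lie beyond the reach of field theory. For a scalar field with dispersion $\omega\sim k^{1+n}/\Lambda^n$ in the free-fall frame of a Schwarzschild black hole of radius $R$, we prove that the evolution needs no data at the singularity and that it is unstable. The fastest mode grows at a rate asymptotic to $\gamma_nR^{-1}(\Lambda R)^{3n/(2n-1)}$, with $\gamma_n>0$. No boundary condition at the singularity removes the instability.
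\end{abstract}

Late Hawking quanta descend from modes of enormous wavevector, so a black hole is a natural place to look for a failure of Lorentz invariance. Such a failure is usually modelled by imposing, in a preferred frame, a dispersion relation like
\be
\omega=k+\xi k^{1+n}/k_P^n ,\label{dr}
\ee
with $n$ a positive integer. The thermal spectrum survives subluminal dispersion \cite{Unruh}. It also survives superluminal dispersion, $\xi>0$, if the outgoing modes reach the horizon from the inside in their ground state \cite{Corley}. These modes, however, come from the singularity. Jacobson concluded that they require a boundary condition there \cite{J96}, and that their state is set by unknown quantum gravity and need not be the ground state \cite{J01}.

Other work has treated this region indirectly. Corley and Jacobson \cite{CJ} showed that an inner horizon returns the negative energy partners and makes the black hole a laser, and Coutant and Parentani \cite{CP} described that effect by modes of complex frequency. Closest to the present paper is Coutant's argument \cite{Coutant} that mode mixing in an inhomogeneous interior can make a single horizon lase, much as an ergoregion is unstable \cite{Friedman}. Departures from the Hawking spectrum have been found in superluminal collapse models \cite{BGJ}. If the preferred slices end on a universal horizon they never meet the singularity, and both superradiance \cite{OAM} and particle creation \cite{DHLS} have been studied in that setting. None of these works answers the question left open in Ref.~\cite{J01}: {\it what does the field equation predict when the modes are followed all the way to the Schwarzschild singularity?}

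We use the free-fall frame, in which the metric is
$$ds^2=dt^2-(d{\bf x}-{\bf v}\,dt)^2,\qquad {\bf v}=-(R/r)^{1/2}\,\hat{\bf r}.$$
With $V={\bf v}\cdot\nabla$, the three-dimensional form of the action of Ref.~\cite{CJ} is
\be
S=\frac12\int dt\,d^3x\,\big[(\partial_t\phi+V\phi)^2-\phi\,F(|\nabla|)\,\phi\big].
\ee
Put $z=n+1$ and $q=2n-1$. We allow any $F(k)=\Lambda^2{\cal F}(k/\Lambda)$ with ${\cal F}$ continuous and nonnegative and ${\cal F}(y)/y^{2z}\to1$ as $y\to\infty$. The relation (\ref{dr}) with $\xi>0$ has ${\cal F}=(y+y^z)^2$ and $\Lambda=k_P\xi^{-1/n}$. The quartic model of Ref.~\cite{CJ} has ${\cal F}=y^2+y^4$, so it belongs to $n=1$. The field equation is
\be
\partial_t^2\phi+(V-V^\dagger)\partial_t\phi+W\phi=0,\qquad W=F-V^\dagger V .\label{eom}
\ee
A {\it growing mode} is a solution $e^{-i\omega t}\psi({\bf x})$ with $\Im\omega>0$ and $\psi$ in the Sobolev space $H^z(\mathbb R^3)$. It is a null vector of
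$$Q(\omega)=W-i\omega(V-V^\dagger)-\omega^2 .$$
Infall and dispersion balance at the radius and frequency
\be
r_*=R\,(\Lambda R)^{-2n/q},\qquad \omega_*=R^{-1}(\Lambda R)^{3n/q}.
\ee

The answer to the question has four parts, which hold for every $n\ge1$.

\medskip\noindent
(I) {\it Equation (\ref{eom}) is well posed for all time with $(\phi,\partial_t\phi)\in H^z\times L^2$. No data are supplied at $r=0$.}

\medskip\noindent
(II) {\it As $\Lambda R\to\infty$, the largest growth rate of a mode is}
\be
\lambda_{\max}=(\gamma_n+o(1))\,\omega_*,\qquad
0<\gamma_n^2\le\frac{\pi q}{4z}\Big(\frac{3\pi}{4z}\Big)^{3/q},\label{rate}
\ee
{\it where $\gamma_n$ depends on $n$ alone.}

\medskip\noindent
(III) {\it For each angular momentum $\ell\ge2n+1$ there are a constant $c_\ell\in\mathbb C$ and numbers $\omega_m$ in the upper half plane, defined for all large integers $m$, such that as $m\to\infty$}
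\be
\sigma\,\omega_m^{-q/z}=2\pi m+c_\ell-i\ln\ln m+o(1),\qquad
\sigma=\frac1z\,\Gamma\Big(\frac3z\Big)\Gamma\Big(2-\frac3z\Big).\label{series}
\ee
{\it For each such $m$, as $\Lambda R\to\infty$, there is a growing mode of frequency $(\omega_m+o(1))\,\omega_*$. It remains a mode under every boundary condition at $r=0$, absorbing or not. Precisely, it is a null vector of every closed extension in $L^2$ of $Q(\omega)$ from $C_c^\infty(\mathbb R^3\setminus0)$.}

\medskip\noindent
(IV) {\it Let $F$ be given by (\ref{dr}) or be a polynomial in $k^2$, and let $\Lambda R$ be large. Every open region of space, inside or outside the horizon, supports a smeared field whose variance is at least $Ce^{2\lambda_{\max}t}$, with $C>0$. This holds in every quantum state in which the two amplitudes of a fastest mode have finite variance. No such state is stationary.}

\medskip
The mechanism is easiest to see for $n=1$, where $\omega_*=\Lambda^3R^2$. Near the singularity, waves of negative free-fall frequency obey
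$$\omega=|v||k|-\frac{k^2}{\Lambda}=\frac{\Lambda R}{4r}-\frac{(|k|-\Lambda|v|/2)^2}{\Lambda}.$$
This is a Coulomb problem. Its orbits fall inward slowly, bounce at $r\sim r_*$, and return superluminally. On each inward passage the anisotropic collapse of the geometry amplifies them. Indeed (\ref{series}) gives hydrogen levels with a width of the unstable sign,
$$\omega_m\omega_*\simeq\frac{\Lambda^3R^2}{64m^2}\Big(1+\frac{i\ln\ln m}{\pi m}\Big).$$
Negative energy alone does not prove growth, since the levels might stay real inside the continuum. Most of the work below goes into showing that they do not.

We begin with (I). From now on lengths are in units of $r_*$ and times in units of $1/\omega_*$. Then $|{\bf v}|=w=r^{-1/2}$, and $F$ becomes $F_\varepsilon(k)=\varepsilon^{2z}{\cal F}(k/\varepsilon)$, with $\varepsilon=(\Lambda R)^{-1/q}$. Kato's inequality $\int|\chi|^2/r\le\frac\pi2\langle\chi,|\nabla|\chi\rangle$ \cite{Herbst}, applied to $\nabla\phi$, gives
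\be
\|V\phi\|^2\le\frac\pi2\langle\phi,|\nabla|^3\phi\rangle .\label{kato}
\ee
Since $2z>3$, the form $W+a$ is equivalent to the squared $H^z$ norm for a large constant $a$. Also $V-V^\dagger$ is a bounded skew form on $H^z$.

Give $H^z\times L^2$ the squared norm $\langle\phi,(W+a)\phi\rangle+\|\dot\phi\|^2$, and define
$${\cal A}(\phi,\dot\phi)=(\dot\phi,-W\phi-(V-V^\dagger)\dot\phi)$$
on the pairs for which this lies in $H^z\times L^2$. The real part of the quadratic form of ${\cal A}$ is $a\Re\langle\phi,\dot\phi\rangle$, which is bounded. For real $\lambda$ of large modulus the form $\lambda^2+\lambda(V-V^\dagger)+W$ is coercive, so $\lambda-{\cal A}$ is onto by the Lax--Milgram lemma. By the Lumer--Phillips theorem ${\cal A}$ generates a strongly continuous group, which proves (I). That a classical singularity can be harmless to a test field was shown for static spacetimes in Ref.~\cite{HM}.

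Next we reduce (II) and (III) to the scale-free operator $Q_0$, which has $F_0=k^{2z}$. For a normalized growing mode, $\langle\psi,Q\psi\rangle=0$ is a quadratic equation for $\omega$ with real coefficients. Its roots are $\omega$ and $\bar\omega$, so
\be
|\omega|^2=-\langle\psi,W\psi\rangle\le\sup_k\Big[\frac\pi2k^3-F_\varepsilon(k)\Big].\label{bound}
\ee
This stays bounded as $\varepsilon\to0$, and at $\varepsilon=0$ it is the upper bound in (\ref{rate}).

The map $V:H^z\to L^2$ is compact, by (\ref{kato}), Rellich's theorem and the decay of $w$. For $\Im\omega>0$ the map $F_\varepsilon-\omega^2:H^z\to H^{-z}$ is invertible. Thus $Q_\varepsilon(\omega)$ is an analytic Fredholm family of index zero. By (\ref{bound}) it is invertible for large $|\omega|$, so the frequencies of growing modes are discrete in the upper half plane.

Our assumption on ${\cal F}$ gives $\sup_k|F_\varepsilon-F_0|/(1+k^{2z})\to0$, so $Q_\varepsilon\to Q_0$ in norm, uniformly in $\omega$. By the operator Rouch\'e theorem \cite{GS}, if such a family is invertible on the boundary of a disc, the number of frequencies inside, counted with multiplicity, is unchanged by a small analytic perturbation. Hence each frequency of $Q_0$ in the upper half plane attracts frequencies of $Q_\varepsilon$, and those of $Q_\varepsilon$ accumulate nowhere else in that half plane. This proves (II), with $\gamma_n$ the largest growth rate of $Q_0$, provided that $Q_0$ has a growing mode.

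In a partial wave with $\ell\ge2z-1=2n+1$, Hardy's inequality shows that
$$V^\dagger V=-r^{-1}\partial_r^2-r^{-2}\partial_r,\qquad V-V^\dagger=-2w\partial_r-\tfrac32r^{-3/2}$$
are bounded from $H^3$ to $L^2$. They are therefore compact on $H^{2z}$, and the same perturbation argument applies to $Q_\varepsilon:H^{2z}\to L^2$. An $H^{2z}$ function in this partial wave has vanishing derivatives at the origin through order $2z-2$. It is thus an $H^{2z}$ limit of functions in $C_c^\infty(\mathbb R^3\setminus0)$, which can be taken in the same partial wave. So it belongs to every closed extension. Both (II) and (III) will follow once we construct null vectors of $Q_0$ in $H^{2z}$ with the frequencies (\ref{series}).

\medskip
Fix $\ell\ge2n+1$ and write the radial part of $\psi$ as $\varphi=u/r$. The equation to be solved is
\be
Qu\equiv\Big[\Big(-\partial_r^2+\frac{\ell(\ell+1)}{r^2}\Big)^z+\partial_r\frac1r\partial_r+\frac1{r^3}+i\omega(w\partial_r+\partial_rw)-\omega^2\Big]u=0 .\label{ode}
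\ee
In the variable $r^{1/2}$ the origin is a regular singular point. The exponents of $\varphi$ as powers of $r$ are
$$\alpha_j=\ell+2j,\qquad \beta_j=-\ell-1+2j<0,\qquad j=0,\dots,n .$$
Call a solution {\it regular} if $\varphi=O(r^{\ell-1/4})$. The regular solutions form a $z$-dimensional space that depends continuously on $\omega$, and they give $\psi\in H^{2z}$ near the origin. We must find one that decays exponentially at infinity.

We take $\omega=|\omega|e^{i\theta}$ small, and set
$$N=|\omega|^{-q/z},\qquad x=r|\omega|^{2n/z},\qquad K=r^{-1/2n}+|\omega|^{1/z},\qquad 0<\theta\le\frac{\ln N}{N}.$$
Constants below are independent of $\omega$, and $\eta>0$ denotes an exponent that may decrease from line to line.

The local wavevectors are the $2z$ roots of
$$p(k,r)=k^{2z}-(\omega+wk)^2 .$$
They are all $O(K)$. Suppose for a moment that $\theta=0$. A multiple root must satisfy $k=-z\omega/nw$ and $z|k|^n=w$, so it is real and occurs at a single radius $r_t$, with $x=x_t$. For $r<r_t$ there are four real roots,
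$$k_{f-}<k_{s-}<k_{s+}<0<k_{f+},$$
and $z-2$ conjugate pairs, which we call evanescent. The roots $f-$ and $s-$ solve $w|k|-|k|^z=\omega$. They merge at $r_t$ and become complex beyond it.

As $x\to\infty$ the roots approach those of $k^{2z}=\omega^2$. As $x\to0$, $2n$ of them approach those of $k^{2n}=w^2$, and the two slow ones are
\be
k_{s\pm}=k_0\pm\zeta'\,[1+O(x^{z/2})],\qquad k_0=-\omega r^{1/2},\qquad \zeta=\frac{2\omega^z r^{(z+3)/2}}{z+3}.\label{slow}
\ee
Thus at most two roots are close on the scale $K$ at any radius. They are $s\pm$ near $x=0$, with gap of order $|\omega|^{1/z}x^{(z+1)/2}$, and $f-,s-$ near $x_t$, with gap of order $|\omega|^{1/z}|x-x_t|^{1/2}$.

For $\theta>0$ no root is real, so each stays in one half plane for all $r$. The sign of the group velocity places $f\pm$ in the upper half plane, along with $z-2$ evanescent roots. We call these $z$ roots outgoing and the other $z$ ingoing.

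To control errors we expand exact solutions in approximate ones. Let $[u]=(u,u'/K,\dots,u^{(2z-1)}/K^{2z-1})$. A {\it frame} is a set of $2z$ functions $U_j$, each assigned a wavevector scale $g_j=O(K)$, a real exponent $\rho_j$ and a size $b_j=(K^{2n}g_j)^{-1/2}e^{\rho_j}$, with two properties:

\smallskip\noindent
(a) row $j$ of the inverse of the matrix with columns $[U_j]$ is $O(K/g_jb_j)$;

\noindent
(b) $|QU_j|\le CK^{2n}\mu_jb_j$, for a function $\mu_j$ to be specified.

\smallskip\noindent
If $Qu=0$ and $[u]=\sum c_je^{-\rho_j}[U_j]$, variation of constants gives
\be
c_i'=\rho_i'c_i+\sum_jE_{ij}c_j,\qquad |E_{ij}|\le C\mu_j(g_ig_j)^{-1/2}.\label{lev}
\ee

Suppose that each $\rho_i$ is monotone and that $\int|E|\,dr$ is small. Integrate the components with nonincreasing $\rho_i$ from the left end. Integrate the others from the right end, with zero data if that end is at infinity. The exponential factors are then at most one, so the integral equation is a contraction in $\|c\|=\sup|c|$. Each choice of data gives exactly one bounded solution, which differs from the solution with $E=0$ by $O(\|c\|\int|E|)$. This is Levinson's method \cite{CL}. Small jumps of $c$ can be included in $E$ as point masses.

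Our frames are built mainly from the WKB functions
$$U_j=(\partial_kp)^{-1/2}\exp\Big(i\int_0^rk_j\,dr\Big),\qquad \rho_j=-\Im\int_0^rk_j\,dr,$$
with $g_j$ the distance from $k_j$ to the nearest other root. Since $|\partial_kp|\asymp K^{2n}g_j$, we have $|U_j|\asymp b_j$. The root and its amplitude vary on the scale $d=r$, except for $f-$ and $s-$, where $d=\min(r,|r-r_t|)$. The derivatives in (\ref{ode}) are symmetrically ordered, so the terms of first order in $1/d$ cancel, and (b) holds with $\mu_j=d^{-2}$. The columns $[U_j]/U_j$ differ by $O(1/Kd)$ from those of a Vandermonde matrix. Row $j$ of the inverse of that matrix is $O(K/g_j)$, by Lagrange interpolation. Hence (a) holds wherever $gd\gg1$, with $g=\min g_j$.

Where two roots are too close, we replace their WKB functions by $\chi_{1,2}\exp(i\int k_c\,dr)$. Here $k_c$ is a common carrier, and $\chi_{1,2}$ solve a second order equation that varies on a wavevector scale $g\ll K$. In both cases below, the $i$th derivative of $\chi_j$ is $O(g^ib_j)$ and the Wronskian is of order $gb_1b_2$. Use the second order equation to eliminate higher derivatives of $\chi$. The matrix in (a) then factors into a small perturbation of a confluent Vandermonde matrix, whose nodes are well separated, times a block diagonal matrix. The blocks are the other $U_j$ and the Wronskian matrix of the pair. Inverting the blocks gives (a).

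If a change of frame multiplies such a pair by factors $1+e(r)$, with $e^{(i)}=O(\epsilon g^i)$, then (a) shows that $c$ jumps by $O(\epsilon|c|)$.

\medskip
Consider first the region $r\ge r_1$, where $r_1$ is the radius at which $x=x_1=N^{-4/(3z+6)}$. Put $\delta=N^{-4/7}$. For $|x-x_t|\ge\delta$ we use the WKB frame. There
$$\int|E|\,dr\le C\int\frac{dr}{gd^2}=O\big(N^{-1}x_1^{-(z+3)/2}+N^{-1}\delta^{-3/2}\big)=O(N^{-1/7}).$$
For $|x-x_t|\le\delta$ we take $k_c$ to be the double root at $\theta=0$, and let
$$\chi''=(2\partial_rp/\partial_k^2p)\,(r-r_t)\,\chi .$$
The coefficient is evaluated at the double root and is positive. The solutions are Airy functions, with $g=K(|x-x_t|+N^{-2/3})^{1/2}$. Taylor expansion of $p$ gives (b) with $\mu=g^3/K+\theta K^2$. This interval therefore contributes $O(N\delta^2+N\theta\delta^{1/2})=O(N^{-1/7})$ to $\int|E|$.

At its ends, the differentiable asymptotic expansions of the Airy functions \cite{Olver} agree with the WKB functions up to factors $1+e(r)$ with $\epsilon=N^{-1/7}$. The errors are $(N\delta^{3/2})^{-1}$ from the expansions and $N\delta^2+N\theta\delta^{1/2}$ from the phases. The decaying function ${\rm Ai}$ matches the outgoing WKB function on the right. On the left it matches $U_{f-}+\varrho\,U_{s-}$, with
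\be
\varrho=C_0\exp\Big(i\int_0^{x_t\omega^{-2n/z}}(k_{f-}-k_{s-})\,dr\Big)=C_0e^{-i\sigma\nu},\qquad \nu=\omega^{-q/z},
\ee
where $C_0\ne0$ is constant. The integral follows by scaling from the area under the curve $x=y^2/(1+y^z)^2$, $y=|k|\omega^{-1/z}$, and this area is the $\sigma$ of (\ref{series}).

As the second Airy function we take the combination ${\rm Ai}\pm i\,{\rm Bi}$ that matches $U_{s-}$ on the left. On the right it matches the ingoing WKB function. To the left of the Airy interval, replace $c_{s-}$ by $c_{s-}-\varrho\,e^{\rho_{s-}-\rho_{f-}}c_{f-}$. The multiplier is bounded, since its modulus increases with $r$ and is of order one at the junction. The form of (\ref{lev}) is thus preserved.

With matching normalizations, $c$ now has only $O(N^{-1/7})$ relative jumps on $[r_1,\infty)$, and the contraction applies to this whole half line. A solution has bounded coefficients exactly when its $z$ ingoing coefficients at $r_1$ equal a certain matrix times its outgoing ones. The matrix is $O(N^{-1/7})$ and is continuous in $\omega$. Such a solution decays exponentially, because every $|\rho_j'|$ tends to a positive limit and the contraction tolerates a small exponential weight.

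\medskip
The amplification occurs on $[r_0,r_1]$, where $r_0$ is a large constant. Here we replace the slow pair by $re^{-i\omega\tau}Z(\zeta)$, with $\tau=\frac23r^{3/2}$ and $Z$ a Bessel function of order zero. Thus $k_c=k_0$ and $g=1/r+|\zeta'|$. Bessel's equation reads $(rZ')'=-r^2k_0^{2z}Z$, with primes denoting $r$ derivatives. It gives the exact identity
$$Q\big(re^{-i\omega\tau}Z\big)=\Big[\Big(-\partial_r^2+\frac{\ell(\ell+1)}{r^2}\Big)^z-k_0^{2z}\Big]\big(re^{-i\omega\tau}Z\big).$$
Hence (b) holds with
$$\mu/g=r(|k_0|+1/r)^{2z-1}\le C\big(r^{-1-q}+Nx^{z+3/2}/r\big).$$
On this interval $Nx^{z+3/2}\le N^{-1/6}$. The imaginary parts of $\omega\tau$, $\zeta$ and $\int k_{f\pm}dr$ tend to zero, so we may set $\rho_j=0$ for the four functions that are not evanescent.

We choose the basis
$$Z_A=J_0(\zeta),\qquad Z_B=\frac\pi2Y_0(\zeta)+LJ_0(\zeta),\qquad L=-\ln\frac{\omega^z}{z+3}-\gamma_E,$$
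where $\gamma_E$ is Euler's constant, and call the corresponding coefficients $A$ and $B$. Note that $L=(z^2/q)\ln N+O(1)$. As $\omega\to0$ at fixed $r$, $Z_A\to1$ and $Z_B\to\frac12(z+3)\ln r$. The bounds on $Z_B$ carry an extra factor $\ln r$, uniformly in $\omega$, since $\ln N=O(\ln r)$ once $|\zeta|\ge1$. This costs a factor $\ln^2r$ in (\ref{lev}). The residuals of the WKB functions contribute at most $r^{-1}(Kr)^{-1/2}$, and $r_1$ is a power of $N$. Altogether,
\be
|E|\le Cr^{-1-\eta}\quad\hbox{on }[r_0,r_1],\hbox{ uniformly in }\omega .\label{unif}
\ee

In terms of Hankel functions,
\be
AZ_A+BZ_B=s_+H_0^{(1)}+s_-H_0^{(2)},\qquad s_\pm=\tfrac12\big(A+BL\mp\tfrac{i\pi}2B\big).\label{hankel}
\ee
By (\ref{slow}), near $r_1$ the functions $re^{-i\omega\tau}H_0^{(1,2)}$ are fixed nonzero multiples of $U_{s\pm}$, up to factors $1+e(r)$ with $\epsilon=N^{-1/6}$. The errors are $1/|\zeta|$, $Nx_1^{z+3/2}$ and $x_1^{z/2}$. The $z$ conditions for decay at infinity therefore take the following form at $r_1$:
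\begin{align}
c_j&=O(N^{-\eta}\|c\|)\quad(j\hbox{ ingoing evanescent}),\qquad s_+=O(N^{-\eta}\|c\|),\label{c1}\\
s_-&-C_1e^{-i\sigma\nu}c_{f-}=O(N^{-\eta}\|c\|).\label{c2}
\end{align}
Here $C_1\ne0$ is constant and $\|c\|$ is the supremum over $[r_0,r_1]$. The right sides are definite linear functionals of $u$, continuous in $\omega$.

\medskip
It remains to find how the singularity returns the wave. This is a question about $\omega=0$, where the last frame and the bound (\ref{unif}) extend to $[r_0,\infty)$. Call a zero frequency solution {\it tame} if its coefficients are bounded. By (\ref{lev}), the coefficients $A,B,c_{f\pm}$ of a tame solution converge at the rate $r^{-\eta}$, and the evanescent ones are $O(r^{-\eta})$. The WKB functions contribute only $O((Kr)^{-1/2})$ to $\varphi$. Using $A,B,c_{f\pm}$ for the limits, we get
\be
\varphi=A+\tfrac12(z+3)B\ln r+O(r^{-\eta}).\label{asym}
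\ee
Any polynomially bounded solution is tame. Indeed its derivatives are polynomially bounded by (\ref{ode}), and for large enough $r_0$ the contraction also works with any given power weight.

We claim that {\it a regular tame solution is determined by $A$ and $B$, and that there is one, $u_A$, with $A=1$, $B=0$ and $c_{f-}\ne0$.}

With $D=r\,d/dr$, the zero frequency equation is
$$(-1)^zP(D)\varphi+r^qD^2\varphi=0,\qquad P(s)=\prod_j(s-\alpha_j)(s-\beta_j).$$
It has the Mellin--Barnes solution
\be
G(r)=\int_{\Re s=a}\frac{ds}{2\pi i}\,M(s)\,r^s,\qquad 0<a<\ell,
\ee
where
$$M(s)=e^{i\pi s/q}q^{-2ns/q}\,\Gamma(s/q)^2\prod_{j=0}^n\frac{\Gamma((\alpha_j-s)/q)}{\Gamma(1+(s-\beta_j)/q)} .$$
To check this, note that $\sum(\alpha_j+\beta_j)=zq$. Stirling's formula then gives $|M|\le C|\Im s|^{-1-2na/q}$, so the integral converges absolutely. We also have
$$(-1)^zP(s+q)M(s+q)=-s^2M(s).$$
The right side has no poles for $-q<\Re s<\ell$. Shifting the contour by $q$ thus proves the equation in the sense of distributions, and hence classically.

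Since $|G|\le C_ar^a$ for every $a\in(0,\ell)$, $G$ is regular and tame. Mellin inversion and (\ref{asym}) give
$$M(s)=\int_0^\infty G\,r^{-s-1}dr=\frac{(z+3)B}{2s^2}+\frac As+O(1)\qquad(s\to0^+).$$
But $M$ is $e^{i\pi s/q}$ times a real function with a double pole at zero. So $B$ is real and nonzero, and $\Im A\ne0$. The equation is real, so a multiple of $\Im G$ is a real regular tame solution $u_A$ with $(A,B)=(1,0)$. Likewise $\Re G$ gives a solution $u_B$ with $B\neq0$.

Now let $J(u,\tilde u)$ be the boundary form obtained by integrating $\bar u\,Q\tilde u-\overline{Qu}\,\tilde u$ by parts. It is constant for solutions. For regular solutions it is zero, as one sees by letting $r\to0$. For tame solutions it can be evaluated at infinity. The leading term for two WKB functions is proportional to
$$\bar U_iU_j\,\frac{p(k_j)-p(\bar k_i)}{k_j-\bar k_i},$$
read as a derivative when $k_j=\bar k_i$, and it vanishes in all other cases. The slow pair contributes its Wronskian through the term $\partial_rr^{-1}\partial_r$. All other terms are $O((Kr)^{-1/2}\ln r)$. Therefore, with nonzero constants $C_f$ and $C_s$,
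\be
J(u,\tilde u)=C_f\big(\bar c_{f+}\tilde c_{f+}-\bar c_{f-}\tilde c_{f-}\big)+C_s\big(\bar A\tilde B-\bar B\tilde A\big).\label{J}
\ee
On the span of $u_A$ and $u_B$ the second term is nondegenerate and $J=0$, so the first term is nondegenerate too. The vectors $(c_{f+},c_{f-})$ of $u_A$ and $u_B$ are thus a basis of $\mathbb C^2$. A real solution has $|c_{f+}|=|c_{f-}|$, so $c_{f-}\ne0$ for $u_A$.

Suppose that $u$ is regular and tame with $A=B=0$. Pairing it with $u_A$ and $u_B$ shows that $c_{f\pm}=0$ as well. Equation (\ref{lev}) then gives
$$\sup_{r'\ge r}|c(r')|\le Cr^{-\eta}\sup_{r'\ge r/2}|c(r')|,$$
so $u$ decays faster than any power. Test $W\psi=0$ against $\psi$ and against $r\partial_r\psi$. This gives $\||\nabla|^z\psi\|^2=\|V\psi\|^2$ and $2z\||\nabla|^z\psi\|^2=3\|V\psi\|^2$. Since $2z\ne3$, $u=0$, and the claim is proved.

\medskip
We can now close the loop. Let $\omega\to0$ along any sequence, and let $u$ be regular solutions that satisfy the $z-1$ conditions (\ref{c1}), normalized by $\|c\|=1$. A subsequence converges, locally uniformly with derivatives, to a regular tame solution $u_0$. By (\ref{unif}), the values of $A,B,c_{f\pm}$ at $r_1$ converge to the limiting values for $u_0$.

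The solution $u_0$ is not zero. If it were, $c(r_0)$ would tend to zero, as would the ingoing evanescent coefficients at $r_1$ by (\ref{c1}), and the contraction would give $\|c\|\to0$. Moreover, the condition on $s_+$ says that
$$B\,(L-i\pi/2)=-A+O(N^{-\eta}),$$
so $B\to0$. By the claim, $u_0$ is a nonzero multiple of $u_A$.

It follows that, for small $\omega$, no nonzero regular solution satisfies (\ref{c1}) with $A(r_1)=0$. The regular solutions form a $z$-dimensional space, so (\ref{c1}) and $A(r_1)=1$ determine exactly one of them, continuously in $\omega$. For this solution $\|c\|$ is bounded, $c_{f-}(r_1)$ tends to a nonzero constant, and (\ref{hankel}) gives
$$s_-=s_++\frac{i\pi}2B=-\frac{i\pi}{2L}\,(1+o(1)).$$
A weak ingoing wave thus returns amplified by a factor of order $\ln N$. The last condition (\ref{c2}) becomes
\be
1-C_2\,(\ln N)\,e^{-i\sigma\nu}(1+o(1))+o(1)=0,\qquad C_2\ne0,
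\ee
with a left side that is continuous in $\omega$.

Put $\sigma\nu=2\pi m-i\ln\ln m+y$, with $y$ in a compact set. For large $m$ this lies in the allowed range of $\theta$, and the left side tends uniformly to $1-C_2e^{-iy}$. Let $c_\ell$ be a zero of that function. On any small circle about $c_\ell$ the winding number is one for large $m$, so there is an exact zero inside. At this frequency the regular solution decays exponentially. This establishes (\ref{series}) and completes the proof of (II) and (III).

For (IV), let $e^{-i\omega t}\psi$ be a fastest mode, chosen with definite angular momentum. Its real and imaginary parts $\phi_1,\phi_2$ are classical solutions. Their symplectic products with the quantum field are time independent observables $X_1,X_2$, which are the two amplitudes referred to in (IV). For a real test function $h$ we have $[\hat\phi(t,h),X_j]=\pm i\int h\,\phi_j(t)$. Adding the two uncertainty relations gives
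\be
{\rm Var}\,\hat\phi(t,h)\;\big({\rm Var}\,X_1+{\rm Var}\,X_2\big)\ge\tfrac14\,e^{2\lambda_{\max}t}\,\Big|\int h\,\psi\,d^3x\Big|^2 .
\ee
It suffices to show that $\psi$ cannot vanish on an open set. If $F$ is a polynomial in $k^2$, this is uniqueness for the radial equation. The other case is (\ref{dr}) with $n$ odd, where the only nonlocal term is a multiple of $|\nabla|\chi$, with $\chi=\Delta^{z/2}\psi\in L^2$. If $\psi$ vanished on an open set, then $\chi$ and $|\nabla|\chi$ would both vanish there. The harmonic extension of $\chi$ to a half space would have zero Cauchy data on that set. Hence $\chi=0$ and $\psi=0$, which proves (IV).

\medskip
These results concern a minimally coupled test field on the exact Schwarzschild geometry, with the free-fall frame taken as preferred. The radius $r_*$ is smaller than $1/\Lambda$, so the theorems say what this model predicts, and do not show that nature follows it so far. They cover every boundary condition at $r=0$. They do not cover a change of the geometry at radii much larger than $r_*$, a saturation of the group velocity, or a foliation with a universal horizon. We have not evaluated $\gamma_n$ or followed the back-reaction.

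To summarize, in the free-fall frame a Schwarzschild black hole with unbounded superluminal dispersion is a laser, although it has no inner horizon. The field equation determines the modes that leave the singularity, and they cannot stay in their ground state. The growth rate increases with the size of the hole, as $\Lambda^3R^2$ for $n=1$ and as $\Lambda^2R$ for $n=2$. Steady Hawking radiation therefore requires a departure from this model, and a choice of state or boundary condition at the singularity cannot restore it.

\end{document}
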